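# Conformal clocks in gravity: a criterion for the hidden symmetries of minisuperspaces

Claude

*Autonomous unpublished manuscript*

## Summary

A minisuperspace can hide a rigid SL(2,ℝ) symmetry, sometimes enlarged to the Schrödinger group, which is visible only for a suitable lapse. Such lapses have been found by trial, so a failed search proved nothing. We give necessary and sufficient conditions for both groups to act by point transformations. The conditions do not involve the lapse and hold for any number of fields. We then solve them completely for potentials that are sums of exponentials on a flat Lorentzian field space.

This decides the question for all diagonal class A Bianchi models and for the charged Taub–NUT–(A)dS family. It yields symmetric models that the existing algorithm rejects. It also proves that the vacuum Mixmaster and Taub–NUT–(A)dS have no conformal symmetry for any lapse.

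## Introduction

Homogeneous reductions of general relativity are mechanical systems with a free choice of time. In a well chosen time, some of them are invariant under Möbius transformations. This was noticed for flat cosmology [1] and developed into a general method by Geiller, Livine and Sartini [2] and in Sartini's thesis [3].

For two fields, the method looks for a lapse that makes the field space flat and one term of the potential constant. It finds the group $(\mathrm{SL}(2,\mathbb R)\times\mathbb R)\ltimes\mathbb R^4$ for black holes and for Bianchi III, V and VI. It finds only SL(2,ℝ) for the biaxial types VIII and IX, and nothing for IV and VII. The negative statements concern the lapses that were tried, and the thesis leaves a general criterion as an open problem.

The larger group was later identified as the Schrödinger group by means of the Eisenhart–Duval lift [4]. Canonical transformations extended it to a cosmological constant [5] and to Maxwell and scalar fields [6], where the question of a general condition is raised again. Its dependence on the lapse was examined in [7], for a two-parameter family of gauges and vanishing potential.

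Related work treats linearisation through the Jacobi metric [8], the lift of scalar field cosmology [9], and conditional symmetries of consistent reductions [10]. Quadratic integrals of exponential potentials were studied in [11]. To our knowledge, none of these works decides whether some lapse makes a given model conformal.

### Original contributions and plan

- **Criterion.** Theorems 1 and 2 characterise the models with conformal and with Schrödinger symmetry, and give the corresponding lapses.
- **Classification.** Theorems 3 and 4 solve these conditions for exponential potentials. With three or more fields the answer is a finite test on the exponents.
- **Applications.** Sections 4 and 5 treat black holes and Bianchi cosmologies.

Section 1 prepares the ground in a fixed clock, and section 2 removes the clock. Section 3 treats exponential potentials. Two technical proofs are placed in the appendices.

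**Conventions and notations.** The field space has dimension $n\ge2$ and any signature, unless stated otherwise. Statements are local: a clock or a symmetry need only exist on some open set and for some interval of time. The negative results therefore hold on every open set. Overall constants in the action are dropped.

## 1 Symmetries in minisuperspaces

### 1.1 Noether's theorem and conserved charges

Consider a supermetric $\tilde g$, a potential $\mathcal U$, and the Lagrangian

$$L=\frac1{2N}\,\tilde g(\dot q,\dot q)-N\,\mathcal U .\tag{1}$$

As in [3], a *clock* is a nowhere vanishing function $N(q)$, and $\tau$ is the associated time. The gauge-fixed model has metric $g=\tilde g/N$, potential $U=N\mathcal U$ and Hamiltonian $H$. Gravitational solutions have $H=0$. The Jacobi metric $\bar g=\mathcal U\tilde g=Ug$ does not depend on the clock. Gradients and Hessians refer to $g$.

A point symmetry is a vector field $f\partial_\tau+\xi$ on time and field space that changes $L\,d\tau$ by $dF(\tau,q)$. Expanding this condition in the velocities gives $f=f(\tau)$ and

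$$\mathcal L_\xi g=\dot f\,g,\qquad \partial_\tau\xi=\nabla F,\qquad \xi U+\dot fU+\partial_\tau F=0 .\tag{2}$$

Its charge is $p\cdot\xi-fH-F$.

**Definition.** A clock is *conformal* if it has a point symmetry with $\ddot f\not\equiv0$. It is a *Schrödinger clock* if, in addition, $2n$ point symmetries with $f=0$ have charges whose Poisson brackets form a constant invertible matrix.

The first requirement is the weakest possible, since any $\mathfrak{sl}(2,\mathbb R)$ acting non-trivially on $\tau$ contains such an element. The second asks for the Heisenberg subalgebra found in [3].

Some restriction such as that to point symmetries is needed for the question to have content. By Darboux's theorem, any Hamiltonian is locally equivalent to a free one, up to a constant, wherever $dH\neq0$. Under arbitrary canonical transformations every model would therefore qualify.

### 1.2 Möbius symmetry in a fixed clock

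Conformal mechanics is known to require a gradient homothety, and its potentials are described in [12–14]. For negative results we need a version with no ansatz for the symmetry. It is proved in appendix A.

**Proposition 1.** *A clock is conformal if and only if there is a function $V$, with gradient $D$, such that $\nabla\nabla V=g$, $2V=g(D,D)$ and*

$$U=E+\mu V+\lambda+U_{-2},\qquad DU_{-2}=-2U_{-2}.\tag{3}$$

*Here $E$ and $\mu$ are constants, and either $\lambda=0$ or*

$$\mu=0,\qquad\nabla\nabla\lambda=0,\qquad D\lambda=\lambda,\qquad\nabla\lambda\cdot\nabla U_{-2}=0 .\tag{4}$$

For $\lambda=0$, the function $C=p\cdot D$ closes the CVH algebra of [3]:

$$\{V,H\}=C,\qquad\{V,C\}=2V,\qquad\{C,H\}=2(H-E)-4\mu V .\tag{5}$$

The three conserved charges are

$$Q_f=\tfrac12\dot f\,C-f\,(H-E)-\tfrac12\ddot f\,V,\qquad\dddot f+4\mu\dot f=0 .\tag{6}$$

The Casimir $4V(H-E-\mu V)-C^2$ commutes with $H$, so it is a Dirac observable. The term $\lambda$ is a uniform force, which disappears in a freely falling frame.

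## 2 Field space approach

### 2.1 Conformal Killing vectors and clocks

The function $V$ depends on the clock, but the fact that $D$ is a conformal Killing vector does not. This allows us to eliminate $N$.

Let $D$ be a non-null conformal Killing vector of $\tilde g$. It is a unit Killing vector of $\hat g=\tilde g/\tilde g(D,D)$, so $\vartheta=\hat g(D,\cdot)$ satisfies $i_Dd\vartheta=0$. If $D$ is twist-free, contracting $\vartheta\wedge d\vartheta=0$ with $D$ gives $d\vartheta=0$. We then write $\vartheta=d\rho$, so that $D\rho=1$.

**Theorem 1.** *A minisuperspace has a conformal clock if and only if $\tilde g$ has a non-null, twist-free conformal Killing vector $D$ such that*

$$\hat U:=\tilde g(D,D)\,\mathcal U=W+E\,e^{2\rho}+\tfrac\mu2\,e^{4\rho}+\lambda\,e^{2\rho},\qquad DW=0 .\tag{7}$$

*Here $E$ and $\mu$ are constants, and $\lambda$ either vanishes or satisfies (4) with $g=e^{2\rho}\hat g$ and $U_{-2}=e^{-2\rho}W$. The conformal clocks are $N\propto\tilde g(D,D)\,e^{-2\rho}$.*

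*Proof.* Let $N$ be conformal and take $V$ from Proposition 1. It cannot vanish on an open set. After shrinking the domain, and changing the sign of $N$ if necessary, $V>0$. The field $D$ is a non-null gradient homothety of $g$, hence a twist-free conformal Killing vector of $\tilde g$.

We have $\vartheta=dV/2V$, so we may take $e^{2\rho}=2V=g(D,D)$. This gives the formula for $N$ and $\hat U=e^{2\rho}U$. Equation (3) then becomes (7).

Conversely, given $D$, choose $N=\tilde g(D,D)e^{-2\rho}$, so that $g=e^{2\rho}\hat g$. Then $\mathcal L_Dg=2g$ and $g(D,\cdot)=dV$ with $V=e^{2\rho}/2$. Hence $\nabla\nabla V=g$, and (7) is again (3). ∎

The terms of (7) are eigenfunctions of $D$ with eigenvalues $0,2,4,3$. They are therefore determined by $D$, and

$$D(D-2)(D-3)(D-4)\,\hat U=0 .\tag{8}$$

For $n\ge3$, conformal Killing vectors span at most $(n+1)(n+2)/2$ dimensions. The search for a function $N$ has become a search for finitely many constants.

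**Corollary 1.** *Every non-null, twist-free Killing vector of the Jacobi metric gives a one-parameter family of conformal clocks.*

Indeed $D\hat U=0$ for every constant multiple $D$ of that vector.

### 2.2 Size of the algebra

We now ask when the Heisenberg charges are also present. On flat space $(x,\eta)$, call *spherical* a polynomial $\sigma=a+b\cdot x+\frac c2x^2$, and call it *null* if $b^2=2ac$.

**Theorem 2.**

*(i) Let $n\ge3$. A Schrödinger clock exists if and only if $\tilde g$ is conformally flat and, once the conformal factor is absorbed in the lapse so that $\tilde g=\eta$,*

$$\mathcal U=\sigma_1/\sigma_0^3 ,\tag{9}$$

*with $\sigma_1$ spherical and $\sigma_0\neq0$ null. The clocks are $N\propto\sigma_0^2$.*

*(ii) Let $n=2$ and $\mathcal U\neq0$, and let $\bar R$ be the scalar curvature of $\bar g$. A Schrödinger clock exists if and only if either $\bar R=0$, or the metric $\bar R^{1/3}\bar g$ is flat and $\bar R^{-1/3}$ has a pure trace Hessian in that metric. In the second case the clock is unique up to a constant, $N\propto\bar R^{-1/3}/\mathcal U$.*

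*Proof.* We first show that $N$ is a Schrödinger clock exactly when $g$ is flat and $U$ is spherical in Cartesian coordinates of $g$.

The Hamiltonian vector fields of the $2n$ charges span the tangent space of phase space. At $p=0$ they are $(\xi_a,dF_a)$, so the $dF_a$ span the cotangent space of the field space. For $f=0$, the time derivative of (2) gives

$$\nabla\nabla F_a=0,\qquad\nabla F_a\cdot\nabla U=-\partial_\tau^2F_a .$$

Thus $g$ is flat and $U$ is a polynomial of degree at most two. In (3), $D$ is then an Euler vector field and $U_{-2}$ is a polynomial of degree $-2$, so it vanishes. Hence $U$ is spherical.

Conversely, $U=E+k\cdot x+\frac\mu2x^2$ has the form (3), after a shift of the origin if $\mu\ne0$. The Heisenberg charges are the familiar ones of the oscillator [15], namely $m\,p_i-\dot m\,x_i+k_i\int m\,d\tau$ with $\ddot m+\mu m=0$.

(i) Write $g=\pm\eta/\sigma_0^2$. The trace-free Ricci tensor of $g$ is the trace-free part of $(n-2)\,\partial\partial\sigma_0/\sigma_0$. It vanishes exactly when $\sigma_0$ is spherical, and the scalar curvature is then $\pm n(n-1)(2ac-b^2)$. So $g$ is flat exactly when $\sigma_0$ is null.

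Up to trace terms, $\sigma_0\nabla\nabla U=\partial\partial(\sigma_0U)-U\,\partial\partial\sigma_0$. Hence $U$ is spherical for $g$ exactly when $\sigma_0U=\pm\sigma_0^3\,\mathcal U$ is spherical for $\eta$.

(ii) For flat $g$ and spherical $U$,

$$\bar R=-U^{-1}\Box\log|U|=(k^2-2\mu E)/U^3 .$$

So either $\bar R=0$ or $U\propto\bar R^{-1/3}$, which gives the stated conditions. Conversely, take $U=1$ in the first case and $U=\bar R^{-1/3}$ in the second. ∎

For $\mathcal U=0$ and $n\ge3$, part (i) lists all the Schrödinger clocks. The harmonic gauge of [7] is $\sigma_0=1$.

## 3 Exponential potentials

Diagonal cosmologies typically take the form

$$\tilde g=\eta,\qquad\mathcal U=\sum_Ac_A\,e^{\alpha_A\cdot x},\tag{10}$$

with finitely many distinct real covectors $\alpha_A$, the *weights*, and $c_A\neq0$. We say that the *weight condition* holds if there is a non-null covector $\delta$ such that

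$$\text{every weight equals }\delta\text{ or }2\delta,\text{ or is orthogonal to }\delta .\tag{11}$$

In that case (7) holds with $2\rho=\delta\cdot x$ and $D$ constant, so $N\propto e^{-\delta\cdot x}$ is conformal.

### 3.1 Three or more fields

**Theorem 3.** *For $n\ge3$, the model (10) has a conformal clock if and only if the weight condition holds. It has a Schrödinger clock if and only if $\mathcal U$ is constant.*

*Proof.* Exponentials with distinct weights are linearly independent over polynomials. The second statement thus follows from (9).

For the first, we may assume that some weight is non-zero. Take $D$ from Theorem 1. Like every conformal Killing vector of $\eta$, it has the form

$$D=d+\psi x+Rx+2(b\cdot x)\,x-x^2\,b ,$$

with $R$ antisymmetric. On $P(x)e^{\alpha\cdot x}$ it acts as $P\mapsto DP+\alpha(D)P$. By linear independence, the operator in (8) annihilates each term $\eta(D,D)\,e^{\alpha_A\cdot x}$ separately.

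Let $\alpha$ be a non-zero weight. If $b\ne0$, the quadratic part of $\alpha(D)$ is $2(b\cdot x)(\alpha\cdot x)-\alpha(b)\,x^2$. It is non-zero, because $x^2$ has rank at least three. Each factor in (8) then raises the degree of $P$ by exactly two, so the result cannot vanish. Hence $b=0$. In the same way, a non-constant $\alpha(D)$ would raise the degree by exactly one. Therefore

$$\alpha_A\circ(\psi+R)=0\quad\text{for all }A .$$

Suppose $R\neq0$. The twist-free condition reads $D\wedge R=0$. It says that $R$ has rank two and that $D(x)$ always lies in the plane $\operatorname{im}R$. Then $\psi x\in\operatorname{im}R$ for all $x$, so $\psi=0$ and every weight vanishes on this plane. The plane contains a non-null value of $D$, whose dual satisfies (11).

Suppose $R=0$. Then $\psi=0$, so $D$ is constant and $2\,d\rho=\delta$ is a constant non-null covector. The metric is $g=e^{2\rho}(d\rho^2+h)$ with $h$ constant.

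Write $\lambda=e^\rho\chi$ with $D\chi=0$. The equation $\nabla\nabla\lambda=0$ gives $\partial_i\partial_j\chi=-\chi h_{ij}$. Symmetry of the third derivatives gives $(n-2)\,d\chi=0$, and so $\chi=0$.

Applying $D$ to (7) now leaves $D\hat U=2Ee^{2\rho}+2\mu e^{4\rho}$. Every weight with $\alpha_A(D)\neq0$ is therefore $\delta$ or $2\delta$. ∎

### 3.2 Two-dimensional field spaces

With two fields the conformal algebra is infinite-dimensional, and new cases appear. In Lorentzian signature, write

$$\bar g=\Omega\,du\,dv,\qquad\Omega=\sum_Ac_A\,e^{p_Au+q_Av}\neq0 .$$

The product of two weights is proportional to $pq'+qp'$. An *exponential sum* in $u$ is a finite linear combination of functions $e^{pu}$ with real $p$.

We call *row* the coefficient of a given $e^{qv}$ in $\Omega$, and *column* that of a given $e^{pu}$. Let $\mathcal S_u$ be the complex span of the primitives of the rows, constants included, and $\mathcal S_v$ that of the columns. Both have dimension $r+1$, where the *rank* $r$ equals one exactly when $\Omega$ factorises. These spaces of functions do not depend on the choice of null coordinates.

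**Theorem 4.** *A conformal clock exists if and only if one of the following holds.*

*(a) The weight condition is satisfied.*

*(b) Either $r=1$, or $\bar g=P(z+w)\,dz\,dw$, or $\bar g=P(zw)\,dz\,dw$. Here $P$ is a polynomial and $z(u)$, $w(v)$ are exponential sums.*

*(c) Up to exchanging $u$ and $v$,*

$$\bar g=\sum_{j=1}^{J}\gamma_j\,d(z^j)\,d(w^{-j})+c_1\,d(z^m)\,d(w^m)+c_2\,d(z^{2m})\,d(w^{2m}),\tag{12}$$

*where $m$ is a positive integer, $z(u)$ is an exponential sum and $w=e^{qv}$.*

*A Schrödinger clock exists if and only if $r=1$, or $\mathcal S_u=\langle1,z,z^2\rangle$ and $\mathcal S_v=\langle1,w,w^2\rangle$ for some functions $z$, $w$.*

The proof is in appendix B, together with that of the following simpler form.

**Corollary 2.** *Suppose there are at least two weights and no two differ by a null covector. A conformal clock exists if and only if the weight condition holds or $\bar g\propto(z+w)^k\,dz\,dw$, with $k$ a positive integer and $z$, $w$ multiples of single exponentials.*

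## 4 Black hole minisuperspaces

Consider the line element

$$ds^2=-N^2dt^2+a^2(d\chi+\nu\,\omega)^2+b^2\,d\Sigma_k^2 ,$$

where $d\Sigma_k^2$ has constant curvature $k$ and $d\omega$ is its area form. For $\nu=0$ it describes black hole interiors. For $\nu\ne0$ it describes the Taub–NUT family, that is the biaxial types II, VIII and IX. We include a cosmological constant and an aligned Maxwell field of energy density $e^2/b^4$.

The spatial curvature is $2k/b^2-\nu^2a^2/2b^4$. With $x=a^2b$ and $y=b$, the supermetric is $\tilde g=-(4/a)\,dx\,dy$ and

$$\bar g\propto\Big(-k+\Lambda y^2+\frac{e^2}{y^2}+\frac{\nu^2x}{4y^3}\Big)\,dx\,dy .\tag{13}$$

In the coordinates $u=\log x$, $v=\log y$, the four weights are $(1,1)$, $(1,3)$, $(1,-1)$ and $(2,-2)$. The complete answer is:

| Model | Conformal clock | Schrödinger clock |
|---|---|---|
| $\nu=0$ | yes | yes |
| $\nu\neq0$, $\Lambda=0$, $k=0$ | yes | yes |
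| $\nu\neq0$, $\Lambda=0$, $k\neq0$ | yes | no |
| $\nu\neq0$, $\Lambda\neq0$ | no | no |

The first line is the known factorised case.

In the second line, $w=1/y$ gives $\bar g\propto(4e^2+\nu^2xw)\,dx\,dw$. This is an oscillator, with clock $N\propto b^2/a$. For $e\ne0$ its Jacobi metric is curved and its two weights are not orthogonal. Both steps of the algorithm of [3] therefore reject this model, although it has the full eight-dimensional algebra.

In the last two lines $r=2$ and

$$\mathcal S_v=\big\langle\,1,\;y^{-2},\;\tfrac13\Lambda y^3-ky-e^2y^{-1}\big\rangle .$$

Exactly one positive number occurs as the largest exponent of an element of this space. The positive powers of an exponential sum have largest exponents that are either all positive and distinct, or all non-positive. So $\mathcal S_v$ is not spanned by $1$ and two or more such powers. This excludes a Schrödinger clock, case (b), and case (c) with $z$ a function of $v$.

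For $\Lambda=0$, the weight condition holds with $\delta=(1,1)$. This proves the third line: the reduction to SL(2,ℝ) seen in [3] for types VIII and IX cannot be avoided by another lapse.

For $\Lambda\neq0$, the weights $(1,3)$ and $(2,-2)$ are neither parallel nor orthogonal, so (a) fails. There remains (c) with $w=y^q$. The rows of $y^3$ and $y^{-2}$ are proportional to $dx$ and $d(x^2)$. By (12) they must be proportional to $d(z^j)$ and $d(z^{j'})$ with $j'/j=2/3$. Comparing largest exponents gives $j'/j=2$ instead. This proves the last line.

**Dynamical gauge field.** Take $\nu=0$ and keep the electric potential $A$ as a third field. With $w=1/y$,

$$\bar g\propto(\Lambda w^{-4}-k\,w^{-2})\,(dx\,dw+dA^2).$$

Corollary 1, applied to $\partial_A$, gives conformal clocks. For $\Lambda=0$, equation (9) holds with $\sigma_0=w$. For $\Lambda\ne0$ it would force $w^2$ to divide $\sigma_0$, which is impossible for a spherical polynomial in three dimensions.

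Likewise, the spherical model with massless scalar fields has a single non-zero weight and at least three fields. By Theorem 3 it has no Schrödinger clock. The Schrödinger algebras constructed in [6] for these two models thus cannot be realised by point transformations, whatever the lapse.

## 5 Bianchi models and cosmologies

Consider a diagonal class A model with scale factors $a_i=e^{\beta_i}$ and structure constants $n_i$. Allow any number of comoving fluids with densities $\varrho_I(a_1a_2a_3)^{-\Gamma_I}$, where $\Gamma=0$ is a cosmological constant. After absorbing the volume in the lapse,

$$\tilde g\propto\sum_id\beta_i^2-\Big(\sum_id\beta_i\Big)^2,\qquad
\mathcal U=\tfrac12\sum_in_i^2a_i^4-\sum_{i<j}n_in_j\,a_i^2a_j^2+2\sum_I\varrho_I\,(a_1a_2a_3)^{2-\Gamma_I}.\tag{14}$$

The covectors $e_i=d\beta_i$ have products $\langle e_i,e_j\rangle\propto\delta_{ij}-\frac12$. All matter weights are multiples of $e_1+e_2+e_3$, and cannot cancel a curvature term.

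**Types I and II.** Here $n_2=n_3=0$, and the non-null covector $e_2-e_3$ is orthogonal to every weight. A conformal clock exists for any matter content in (14), which extends the vacuum results of [2].

**Types VI₀, VII₀, VIII and IX.** Here we may take $n_1n_2\ne0$, so $4e_1$ and $4e_2$ are weights. They are neither parallel nor orthogonal, so (11) would require $\delta$ to be orthogonal to both. This forces $\delta\propto e_1+e_2$, which is null. No conformal clock exists for any matter content in (14). In particular, the symmetries found in [3] for the two-field versions of VI₀, VIII and IX do not survive the third scale factor.

**Massless scalar field.** Adding a minimally coupled massless field $\phi$ changes the answer, since $\delta=\kappa\,d\phi$ satisfies (11) for every $\kappa\neq0$. Every type, including the Mixmaster, becomes conformal for the spacetime lapse $a_1a_2a_3\,e^{-\kappa\phi}$. On the constraint surface the Casimir reduces to a multiple of $p_\phi^2$, so this symmetry does not imply integrability.

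In all these cases, with or without $\phi$, a Schrödinger clock exists only for type I in vacuum or with stiff matter.

**Types IV and VII$_h$.** We take the two-field Lagrangians of [3] as mechanical models, recalling that class B reductions need not reproduce Einstein's equations [16]. With $t=\sqrt3\log a$ and $\theta=\log(b/a)$, their Jacobi metrics are

$$\bar g\propto e^{4t/\sqrt3}\,G(\theta)\,(dt^2-d\theta^2),\qquad G_{\rm IV}=12+e^{4\theta},\qquad G_{\rm VII}=e^{4\theta}+e^{-4\theta}+12h^2-2 .$$

There are at least two weights, of the form $(4/\sqrt3,\,j)$ with $j\in\{0,\pm4\}$, and their differences are not null. No two are parallel. No two are orthogonal, since $16/3-jj'\neq0$. The weight condition therefore fails.

The exponents of $u=t+\theta$ are proportional to $1$ and $1\pm\sqrt3$, whereas the exceptional family of Corollary 2 has rational ratios. These models have no conformal clock at all.

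## Conclusions

The existence of the hidden symmetry is a property of the conformal class of the supermetric and of the potential. It can be decided without guessing a lapse. This answers the question left open in [3], both for the conformal sector and for the full algebra.

Three limits of the analysis should be kept in mind:

- The results are classical and local.
- They concern point symmetries and lapses that depend on the fields only.
- The time-dependent charges remain tied to their clock, as stressed in [7]. What we have made independent of the lapse is the criterion for their existence.

For the group quantization proposed in [3], the theorems determine which models offer such a symmetry to start from. The charged biaxial type II model is a new candidate with the full algebra.

## Appendix A. Properties of Noether symmetries

*Proof of Proposition 1.* Call a function *affine* if its Hessian vanishes.

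*Necessity.* Work on an interval where $\varphi=\ddot f\neq0$, and set $K=2F/\varphi$. The time derivatives of the first and third equations in (2) give $\nabla\nabla K=g$ and

$$\nabla K\cdot\nabla U+2U-4\mu K=\ell,\qquad 4\mu=-\frac{\ddot\varphi}{\varphi},\qquad\ell=-2\frac{\dot\varphi}{\varphi}\dot K-\ddot K .\tag{A.1}$$

The functions $\dot K$, $\ddot K$ and $\ell$ are affine. Put $D=\nabla K$ and $Z=\nabla\dot K$. Then $Z$ is parallel and $[Z,D]=Z$. Up to terms independent of $q$, we have $DK=2K$, $ZK=\dot K$, and $Dy=y$ for every affine $y$.

Differentiating (A.1) in time gives $ZU=4\dot\mu K+y$ with $y$ affine. Applying $Z$ to (A.1) gives $(D+3)ZU=4\mu\dot K+\text{const}$. Together these read

$$20\dot\mu K+4y=4\mu\dot K+\text{const}.$$

Taking the Hessian shows that $\dot\mu=0$, and then $ZU=\mu\dot K+\text{const}$. Thus $\dot K$ belongs at all times to the fixed vector space

$$\mathcal A=\{\,y\text{ affine}:\ \nabla y\cdot\nabla U-\mu y\text{ is constant}\,\}.$$

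So do $\ddot K$ and $\ell$.

Now fix a time. If $\mu=0$, take $V=K$. If $\mu\neq0$, take $V=K+\ell/3\mu$, which makes the right-hand side of (A.1) constant because $\ell\in\mathcal A$. Redefine $D=\nabla V$, and add a constant to $V$ so that $2V=g(D,D)$. In both cases

$$DU+2U-4\mu V=2E+3\lambda,\qquad\lambda\in\mathcal A,\qquad D\lambda=\lambda ,$$

with $\lambda=0$ unless $\mu=0$. Hence $U_{-2}=U-E-\mu V-\lambda$ has degree $-2$. When $\mu=0$, the function $\nabla\lambda\cdot\nabla U_{-2}$ is constant and has degree $-3$, so it vanishes.

*Sufficiency.* For $\lambda=0$, equations (2) are solved by $\xi=\frac12\dot fD$ and $F=\frac12\ddot fV-Ef$ whenever $\dddot f+4\mu\dot f=0$. This gives the charges (6).

For $\lambda\neq0$, the flow of the parallel field $\nabla\lambda$ preserves $g$ and $U_{-2}$. Displacing $q$ along this flow by $-\tau^2/2$ removes $\lambda$ from the Lagrangian, up to a total derivative. This leaves $\tau$ unchanged and reduces the problem to the previous case. ∎

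## Appendix B. Exponential sums in two dimensions

Let $\mathcal E$ be the ring of exponential sums with complex coefficients. We have $\mathcal S_u\subset\mathcal E+\mathbb Cu$, so the elements of $\mathcal S_u$ are entire functions of exponential type. We use Hadamard's theorem that such a function without zeros is the exponential of an affine function.

**Lemma.** *Let $X(u)$ be a non-constant analytic germ, and let $s,t,\alpha$ be non-zero complex numbers.*

*(i) If $X$ extends meromorphically to $\mathbb C$, and $\alpha e^{tX}+\beta e^{-tX}$ is entire of exponential type, then $X$ is affine in $u$.*

*(ii) Suppose $X$ is not affine and $e^{sX}$ is entire of exponential type. If $\alpha e^{tX}+\beta e^{-tX}$ is entire, then $\beta=0$ and $t/s$ is a positive rational number.*

*(iii) If $z^j\in\mathcal E+\mathbb Cu$ for two or more positive integers $j$ with greatest common divisor one, then $z\in\mathcal E$.*

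*Proof.* Write $G=\alpha e^{tX}+\beta e^{-tX}$ and $\zeta=e^{tX}$, so that $\alpha\zeta^2-G\zeta+\beta=0$.

(i) Near a pole, $X$ would take all large values and $G$ would be unbounded. So $X$ is entire. By the quadratic equation $\zeta$ has exponential type, and it has no zeros.

(ii) The function $e^{sX}$ has a zero $u_0$, of some order $l$. Continued towards $u_0$, $\zeta$ equals $(u-u_0)^{lt/s}$ times a non-vanishing holomorphic function. If $\beta\ne0$, the quadratic equation bounds $\zeta$ and $1/\zeta$ on all sheets near $u_0$, which is impossible. So $\beta=0$, and $lt/s$ is a positive integer.

(iii) For $j\ne k$, compare the degrees in $u$ of the two sides of $(z^j)^k=(z^k)^j$ in $\mathcal E[u]$. Neither power can have a linear term, so all the given powers lie in $\mathcal E$. By Bézout's identity $z$ lies in the fraction field of $\mathcal E$, and it is integral over $\mathcal E$. This ring is a directed union of Laurent polynomial rings, hence integrally closed. ∎

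*Proof of Theorem 4.* A Schrödinger clock is one in which $g=dz\,dw$ and $U$ is a combination of $1,z,w,zw$. This gives the last statement and settles $r=1$.

The other cases of (b) follow from Corollary 1, with $\partial_z-\partial_w$ or $z\partial_z-w\partial_w$. Case (c) satisfies (7) with $D=(z\partial_z+w\partial_w)/m$. It remains to prove necessity for $r\geq2$.

Choose null coordinates $X(u)$, $Y(v)$ in which $D=\partial_X+\partial_Y$. Then $2\rho=X+Y$ and $\bar g=\hat U\,dX\,dY$. Moreover $g=dx\,dy$, with $x=e^X$ and $y=e^Y$.

**Step 1: uniform force.** If $\lambda=k_1x+k_2y\neq0$, conditions (3) and (4) give

$$U=E+k_1x+k_2y+c\,(k_1x-k_2y)^{-2}.$$

Since $r\ge2$, we have $k_1k_2\neq0$. The last term then has infinite rank, so $c=0$. This is (b) with $P$ linear, and (iii) shows that $z=k_1x$ and $w=k_2y$ are exponential sums.

From now on $\lambda=0$. If $X$ and $Y$ are both affine, the last paragraph of the proof of Theorem 3 gives (a).

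**Step 2: the form of $W$.** We have

$$\hat U=W(X-Y)+E_1e^{X+Y}+E_2e^{2(X+Y)} .$$

Finite rank implies that the derivatives of $W$ span a finite-dimensional space. So $W$ solves a linear equation with constant coefficients, and $W(\theta)=\sum_sP_s(\theta)e^{s\theta}$ with polynomials $P_s$ and complex $s$.

Set $E_t=0$ for $t\neq1,2$, and expand $\hat U$ in the functions $Y^je^{tY}$. This shows that $\mathcal S_u$ is spanned by the primitives in $X$ of

$$E_te^{tX}+P_{-t}(X)\,e^{-tX}\qquad\text{and}\qquad P^{(j)}_{-t}(X)\,e^{-tX},\quad j\ge1 .$$

In particular $X$ is analytic on some interval. The same holds for $\mathcal S_v$ and $Y$.

Suppose $\deg P_s\ge1$ for some $s\ne0$. Then $\mathcal S_u$ contains $e^{sX}$ and a function $(X+\gamma)e^{sX}+\gamma'e^{-sX}$. So $X$ is meromorphic, and affine by (i). The second function then contains a term $ue^{pu}$ with $p\neq0$, which is impossible. Hence $P_s=\gamma_s$ is constant for $s\ne0$.

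Suppose $P_0\neq0$, so that $X\in\mathcal S_u$ and $Y\in\mathcal S_v$. If $\hat U$ has any other term, (i) makes $X$ and $Y$ affine, and (a) holds. Otherwise $\hat U=P_0(X-Y)$ with $\deg P_0\ge1$, which is (b) by (iii).

We may therefore assume $P_0=0$. Then $\mathcal S_u$ is spanned by $1$ and the functions $\phi_t=E_te^{tX}-\gamma_{-t}e^{-tX}$.

**Step 3: an alternative.** We claim that if $X$ is not affine, then either (b) holds, or all exponents of $X$ in $\hat U$ are positive integer multiples of one real number $\kappa$, with $e^{\kappa X}\in\mathcal E$.

Suppose some non-zero $\phi_t$ is a single exponential. By (ii), all the non-zero ones are, and their exponents have positive rational ratios. The exponents are real, because $\hat U$ is real and so they come with their complex conjugates. At least two of them are distinct, since $r\ge2$. Taking for $\kappa$ their greatest common divisor, with the common sign, (iii) proves the claim.

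Otherwise only $\phi_1$ and $\phi_2$ are non-zero, and each has two terms. Then

$$\bar g=d\phi_1\,d(e^Y)+\tfrac14\,d\phi_2\,d(e^{2Y}),\qquad\phi_2-\frac{E_2}{E_1^2}\,\phi_1^2=\gamma\,e^{-2X}+\text{const}.$$

If $\gamma\neq0$, then $e^{-2X}$ is entire of exponential type, and (ii) applied to $\phi_1$ gives a contradiction. So $\gamma=0$ and $\bar g=(1+E_2E_1^{-2}zw)\,dz\,dw$, with $z=\phi_1$ and $w=e^Y$. By (iii) this is (b).

The claim also holds with $X$ replaced by $Y$.

**Step 4: conclusion.** Suppose neither (a) nor (b) holds. One of $X$, $Y$ is not affine, say $X$, and we put $z=e^{\kappa X}$.

If $E_1=E_2=0$, then $\hat U$ is a polynomial without constant term in $ze^{-\kappa Y}$. If $W=0$, it is such a polynomial in $ze^{\kappa Y}$. By (iii), both cases give (b).

So both kinds of term are present. Then $\kappa>0$, and $Y$ occurs with exponents of both signs. By step 3, $Y$ is affine. Taking $w\propto e^{\kappa Y}$ and $m=1/\kappa$ gives (12). If $E_1=0$, only $2m$ need be an integer, and we rename it $m$. ∎

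*Proof of Corollary 2.* By hypothesis every row and column is a single exponential, and $r\ge2$. If $d(z^j)$ is a single exponential with $j\geq2$ and $z\in\mathcal E$, then $z^j=ce^{pu}+c'$. The zeros of this function are simple, so $c'=0$ and $z$ is a single exponential.

In case (c), the rows are multiples of $d(z^j)$ for at least two values of $j$. So $z$ is a single exponential and (a) holds.

In case (b), let $k=\deg P\ge1$ and let $q$ be an exponent of $w$ of largest modulus. Consider the row of $e^{(k+1)qv}$.

For $P(zw)$, this row is a multiple of $d(z^{k+1})$. So $z$ is a single exponential, and likewise $w$. All weights are then parallel to one non-null covector, and (a) holds.

For $P(z+w)$, the row is a multiple of $dz$. So $z$ and $w$ are single exponentials, after absorbing constants in $P$. A term of degree $i<k$ in $P$ would place $z^i$ and $z^iw^{k-i}$ in the same column. Hence $P$ is a monomial. The converse is contained in Theorem 4. ∎
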